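\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ccm}{\widetilde{m}_{\mu,\nu}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}

\title{A short proof of the convolution comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hein\"avaara proved that the classical convolution of compactly supported probability measures dominates their free convolution on exactly those $C^4$ functions whose fourth derivative is non-negative, and that the gap is represented by a positive, absolutely continuous measure on $\R^2$. We give a short proof of both statements.

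We write the measure down as a mixture of product measures, and check it on exponential functions with a residue computation and a beta integral. The only input from free probability is the $R$-transform.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical versus free convolution}

Two bounded random variables with laws $\mu$ and $\nu$ can be added as independent variables or, following Voiculescu \cite{Voi86}, as freely independent ones. The first sum has law $\mu * \nu$, the classical convolution, and the second has law $\mu \boxplus \nu$, the free convolution.

These two laws share their first three moments, while the fourth moment of $\mu * \nu$ exceeds that of $\mu \boxplus \nu$ by $2\Var(\mu)\Var(\nu)$. Hein\"avaara \cite{Hei26} discovered that this is the first instance of a general inequality.

\subsection{The comparison theorems}

Our purpose is to give a short proof of the two main results of \cite{Hei26}.

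\begin{thm}[Hein\"avaara]\label{thm1}
Let $f \in C^4(\R)$. The inequality
\begin{align}\label{main_ineq}
    \int f \dd(\mu * \nu) \geq \int f \dd(\mu \boxplus \nu)
\end{align}
holds for all compactly supported probability measures $\mu, \nu$ on $\R$ if and only if $f^{(4)} \geq 0$.
\end{thm}

The second result refines the first. Write $D_a\mu$ for the image of $\mu$ under $x \mapsto ax$.

\begin{thm}[Hein\"avaara]\label{thm2}
For any compactly supported probability measures $\mu, \nu$ on $\R$ there is a finite, positive, absolutely continuous measure $\ccm$, supported in $\conv(\supp\mu) \times \conv(\supp\nu)$, such that
\begin{align}\label{main_identity}
    \int f \dd(D_a\mu * D_b\nu) - \int f \dd(D_a\mu \boxplus D_b\nu)
    = a^2b^2 \int f^{(4)}(ax + by) \dd\ccm(x,y)
\end{align}
for all $f \in C^4(\R)$ and $a, b \in \R \setminus \{0\}$.
\end{thm}

The measure $\ccm$ is called the \emph{convolution comparison measure}. Its construction in \cite{Hei26} goes through tracial joint spectral measures of Hermitian matrices, hypergeometric summations, an expansion in Gegenbauer polynomials, and approximation by finitely supported measures. Earlier, Arizmendi and Johnston \cite{AJ23} had obtained \eqref{main_ineq} for logarithmic $f$ using entropic optimal transport.

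A second proof of the inequality \eqref{main_ineq} was found by Kumar and Meka \cite{KM26}. They first bound $\tr(A+B)_+^3$ for arbitrary Hermitian matrices, by applying Klein's inequality along a path of spectral truncations. They pass to general $f$ by spline approximation, and to free convolution by averaging over the unitary group and invoking asymptotic freeness. Their matrix inequality is of interest in its own right, and we do not recover it. On the other hand, as they point out, their method does not give Theorem~\ref{thm2}. In a related direction, Soong \cite{Soo26} has shown that free convolution preserves the order on measures behind \eqref{main_ineq}.

The proof below gives both theorems at once. It works directly with $\mu$ and $\nu$, and needs no matrix models, large-dimension limits or special functions.

\subsection{A mixture of product measures}

To a centered measure $\mu$ we shall attach positive measures $\rho^\mu_u$, $0 < u \leq 1$, each of mass $\Var(\mu)$. Each is a multiple of a free convolution with a semicircle law. For instance, if $\mu$ is uniform on $\{-1, 1\}$, then $\rho^\mu_u$ is just the semicircle law of variance $u(1-u)$. For centered $\mu$ and $\nu$ we shall see that
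\begin{align}\label{ccm_def}
    \ccm = \int_0^1 \int_0^1 K(u,v) \, \rho^\mu_u \otimes \rho^\nu_v \dd u \dd v,
\end{align}
where
\begin{align}\label{kernel}
    K(u,v) = (1-u)(1-v) - (1-u-v)_+ = \min\{uv, (1-u)(1-v)\}.
\end{align}
The term $(1-u)(1-v)$ comes from the classical convolution and the term $(1-u-v)_+$ from the free one. The comparison thus reduces to the fact that $K \geq 0$.

Several ingredients are borrowed. The kernel $K$ appears in \cite{Hei26}, up to a weight, and so does the difference of reciprocal factorials in \eqref{difference} below. Proposition~\ref{prop_rho} is a form of an identity of Belinschi and Nica \cite{BN08}, and \eqref{laplace_mu} is the usual Lagrange inversion formula for moments in terms of free cumulants. We prove both in a few lines. Our contribution is formula \eqref{laplace_rho}, which joins these ingredients by a single beta integral.

\subsection{Overview of the proof and the paper}

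Section~\ref{prelim} recalls the $R$-transform. The whole proof is in section~\ref{proofs}, and has four steps.
\begin{enumerate}
    \item We construct the measures $\rho^\mu_u$.
    \item We express the Laplace transforms of $\mu$ and $\rho^\mu_u$ through the Taylor coefficients of one and the same function.
    \item We deduce \eqref{main_identity}, and with it the inequality \eqref{main_ineq}.
    \item The bound $K(u,v) \leq (1-u)(1-v)$ gives the support and absolute continuity of $\ccm$. The necessity of $f^{(4)} \geq 0$ follows.
\end{enumerate}
Section~\ref{comments} contains comments that the proof does not depend on.

\section{Preliminaries}\label{prelim}

The Cauchy and Laplace transforms of a finite, compactly supported measure $\rho$ on $\R$ are
\begin{align*}
    G_\rho(z) = \int \frac{\dd\rho(x)}{z - x}, \qquad L_\rho(s) = \int e^{sx} \dd\rho(x).
\end{align*}
If $\mu$ is a compactly supported probability measure, $G_\mu$ maps a neighborhood of $\infty$ conformally onto a neighborhood of $0$. The $R$-transform is defined in terms of the inverse map by
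\begin{align*}
    G_\mu^{-1}(h) = \frac{1}{h} + R_\mu(h).
\end{align*}
It is analytic near $0$, and $R_\mu(0)$ is the mean of $\mu$. We use the standard rules
\begin{align}\label{R_rules}
    R_{\mu \boxplus \nu} = R_\mu + R_\nu, \qquad R_{D_a\mu}(h) = aR_\mu(ah), \qquad R_{\gamma_t}(h) = th,
\end{align}
where $\gamma_t$ is the centered semicircle law of variance $t$, and $\gamma_0 = \delta_0$; see \cite{Voi86} or \cite[Chapters~2 and~3]{MS17}.

\section{Proofs of Theorems~\ref{thm2} and~\ref{thm1}}\label{proofs}

Translating $\mu$ by $x_0$ and $\nu$ by $y_0$ translates both convolutions in \eqref{main_identity} by $ax_0 + by_0$, which is matched by translating $\ccm$ by $(x_0, y_0)$. In proving Theorem~\ref{thm2} we may therefore assume that $\mu$ and $\nu$ are centered.

\subsection{Step 1: a family of positive measures}

\begin{prop}\label{prop_rho}
Let $\mu$ be a centered, compactly supported probability measure with variance $V$. There are positive measures $\rho_u = \rho^\mu_u$, $0 < u \leq 1$, of mass $V$, weakly continuous in $u$ and supported in a common compact interval, such that for each $u$ and all small $h \neq 0$,
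\begin{align}\label{rho_equation}
    G_{\rho_u}\Big(\frac{u}{h} + R_\mu(h)\Big) = \frac{R_\mu(h)}{u}.
\end{align}
\end{prop}

\begin{proof}
If $V = 0$, then $R_\mu = 0$ and we take $\rho_u = 0$. Let $V > 0$. There is a compactly supported probability measure $\sigma$ such that, for large $w$,
\begin{align}\label{schur}
    1/G_\mu(w) = w - V G_\sigma(w).
\end{align}
This well-known fact (cf.\ \cite{Maa92}) is the Schur complement formula for multiplication by $x$ on $L^2(\mu) = \C 1 \oplus 1^\perp$: take for $\sigma$ the spectral measure of the compression to $1^\perp$ at the unit vector $x/\sqrt{V}$.

Let $Y$ and $S$ be freely independent bounded self-adjoint elements with laws $\sigma$ and $\gamma_1$. Put
\begin{align*}
    \sigma_u = \text{the law of } \ uY + \sqrt{u(1-u)V}\, S, \qquad \rho_u = V\sigma_u.
\end{align*}
The claims on mass, continuity and support are clear. To check \eqref{rho_equation}, set $w = 1/h + R_\mu(h)$ and $y = R_\mu(h)/(uV)$. As $G_\mu(w) = h$, equation \eqref{schur} says that $G_\sigma(w) = uy$; in particular, $y$ is small and non-zero. By \eqref{R_rules},
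\begin{align*}
    G_{\sigma_u}^{-1}(y) = uG_\sigma^{-1}(uy) + u(1-u)Vy = uw + (1-u)R_\mu(h) = \frac{u}{h} + R_\mu(h).
\end{align*}
Applying $G_{\rho_u} = VG_{\sigma_u}$ to both sides gives \eqref{rho_equation}.
\end{proof}

\subsection{Step 2: two Laplace transforms}

\begin{prop}\label{prop_laplace}
Let $\mu$ and $\rho_u$ be as in Proposition~\ref{prop_rho}. Fix $s \in \R \setminus \{0\}$, and expand $\exp(sR_\mu(sh)) = \sum_{k \geq 0} c_k h^k$ near $h = 0$. Then
\begin{align}
    L_\mu(s) &= \sum_{k \geq 0} \frac{c_k}{(k+1)!}, \label{laplace_mu} \\
    s^2 L_{\rho_u}(s) &= \sum_{k \geq 1} c_k \frac{u^{k-1}}{(k-1)!}. \label{laplace_rho}
\end{align}
\end{prop}

\begin{proof}
Let $z(h) = u/h + R_\mu(h)$, and let $\rho$ be any finite, compactly supported measure. As $h$ runs counterclockwise around a small circle centered at $0$, the point $z(h)$ traces a loop $\Gamma$ that winds once clockwise around $\supp\rho$. By Cauchy's formula and integration by parts,
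\begin{align*}
    sL_\rho(s) = -\frac{1}{2\pi i}\oint_\Gamma s e^{sz} G_\rho(z) \dd z
    = \Res_{h=0} \Big( e^{sz(h)} \frac{\mathrm{d}}{\mathrm{d}h} G_\rho(z(h)) \Big).
\end{align*}
For $\rho = \mu$ and $u = 1$ we have $G_\rho(z(h)) = h$, so the derivative is $1$. For $\rho = \rho_u$, by \eqref{rho_equation}, it is $R_\mu'(h)/u = h^{-2} + z'(h)/u$. Here the second term contributes nothing, because $e^{sz(h)}z'(h)$ is the derivative of $e^{sz(h)}/s$. Substituting $sh$ for $h$ in the two residues, we get
\begin{align*}
    L_\mu(s) = \Res_{h=0} \Big( e^{1/h} \sum_{k \geq 0} c_k h^k \Big), \qquad
    s^2 L_{\rho_u}(s) = \Res_{h=0} \Big( h^{-2} e^{u/h} \sum_{k \geq 0} c_k h^k \Big).
\end{align*}
Expanding the exponentials gives \eqref{laplace_mu} and \eqref{laplace_rho}.
\end{proof}

The $c_k$ grow at most geometrically. Hence these series, and the double series below, converge absolutely and may be integrated term by term.

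\subsection{Step 3: the identity}

Define $\ccm$ by \eqref{ccm_def}. Since $K \geq 0$, this is a positive, compactly supported measure.

\begin{prop}\label{prop_identity}
The measure $\ccm$ satisfies \eqref{main_identity}, and its mass is $\Var(\mu)\Var(\nu)/12$.
\end{prop}

\begin{proof}
Expand $\exp(aR_\mu(ah)) = \sum_k c_k h^k$ and $\exp(bR_\nu(bh)) = \sum_l d_l h^l$. By \eqref{R_rules}, the product of these two series is $\exp R_{D_a\mu \boxplus D_b\nu}(h)$. We apply \eqref{laplace_mu} three times: to $\mu$ with $s = a$, to $\nu$ with $s = b$, and to $D_a\mu \boxplus D_b\nu$ with $s = 1$. This gives
\begin{align}\label{difference}
    L_\mu(a)L_\nu(b) - L_{D_a\mu \boxplus D_b\nu}(1)
    = \sum_{k,l \geq 0} c_k d_l \left( \frac{1}{(k+1)!\,(l+1)!} - \frac{1}{(k+l+1)!} \right).
\end{align}
The bracket vanishes if $k = 0$ or $l = 0$. For $k, l \geq 1$, the beta integral gives
\begin{align}\label{beta}
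    \frac{1}{(k+1)!\,(l+1)!} - \frac{1}{(k+l+1)!}
    = \int_0^1 \!\! \int_0^1 \big[(1-u)(1-v) - (1-u-v)_+\big] \frac{u^{k-1}}{(k-1)!} \frac{v^{l-1}}{(l-1)!} \dd u \dd v,
\end{align}
the two terms on the left matching the two terms on the right. So, by \eqref{laplace_rho}, the sum in \eqref{difference} equals
\begin{align*}
    a^2b^2 \int_0^1 \int_0^1 K(u,v) L_{\rho^\mu_u}(a) L_{\rho^\nu_v}(b) \dd u \dd v
    = a^2b^2 \int e^{ax+by} \dd\ccm(x,y).
\end{align*}
This is \eqref{main_identity} for $f(t) = e^t$. Replacing $(a,b)$ by $(\lambda a, \lambda b)$ gives it for $f(t) = e^{\lambda t}$, and comparing powers of $\lambda$ gives it for polynomials. All measures involved are compactly supported, and polynomials are dense in $C^4$ of a compact interval, so \eqref{main_identity} holds for every $f \in C^4(\R)$.

Finally, the integral of $K$ is $1/12$ by the case $k = l = 1$ of \eqref{beta}, which gives the mass.
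\end{proof}

Taking $a = b = 1$, we have now proved \eqref{main_ineq} whenever $f^{(4)} \geq 0$.

\subsection{Step 4: support, density and necessity}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Only the support and the absolute continuity remain. Let
\begin{align*}
    U_\mu(x) = \int (t-x)_+ \dd\mu(t) \quad \text{for } x \geq 0, \qquad
    U_\mu(x) = \int (x-t)_+ \dd\mu(t) \quad \text{for } x < 0.
\end{align*}
As $\mu$ is centered, $U_\mu$ is a bounded function vanishing outside $\conv(\supp\mu)$. Integrating Taylor's formula $g(t) = g(0) + g'(0)t + \int_0^t (t-x)g''(x)\dd x$ against $\mu$ gives
\begin{align}\label{taylor}
    \int g \dd\mu - g(0) = \int g''(x) U_\mu(x) \dd x, \qquad g \in C^2(\R).
\end{align}
By Proposition~\ref{prop_laplace}, where $c_0 = 1$, and by \eqref{taylor} with $g(x) = e^{sx}$,
\begin{align*}
    s^2 \int_0^1 (1-u) L_{\rho^\mu_u}(s) \dd u = \sum_{k \geq 1} \frac{c_k}{(k+1)!} = L_\mu(s) - 1 = s^2 \int e^{sx} U_\mu(x) \dd x
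\end{align*}
for all real $s \neq 0$. A compactly supported measure is determined by its Laplace transform, so $\int_0^1 (1-u)\rho^\mu_u \dd u = U_\mu(x) \dd x$. The same holds for $\nu$. Since $0 \leq K(u,v) \leq (1-u)(1-v)$, we conclude that
\begin{align}\label{domination}
    0 \leq \ccm \leq U_\mu(x) U_\nu(y) \dd x \dd y,
\end{align}
which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Sufficiency is the case $a = b = 1$ of Theorem~\ref{thm2}. For necessity, suppose that $f^{(4)}(t_0) < 0$, and choose $\varepsilon > 0$ with $f^{(4)} < 0$ on $[t_0 - 2\varepsilon, t_0 + 2\varepsilon]$. Let $\mu$ be uniform on $\{t_0 - \varepsilon, t_0 + \varepsilon\}$, and let $\nu$ be uniform on $\{-\varepsilon, \varepsilon\}$. Then $\ccm$ has mass $\varepsilon^4/12 > 0$, and $f^{(4)}(x+y) < 0$ on its support. By \eqref{main_identity}, the inequality \eqref{main_ineq} fails.
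\end{proof}

\section{Comments}\label{comments}

Throughout this section $\mu$ and $\nu$ are centered.

\subsection{Free compression and Chebyshev's inequality}

Let $\mu_u$ be the law obtained by compressing a variable of law $\mu$ by a free projection of trace $u$. Nica and Speicher \cite{NS96} showed that $R_{\mu_u}(h) = R_\mu(uh)$. In these terms, \eqref{rho_equation} reads
\begin{align*}
    1/G_{\mu_u}(z) = z - uG_{\rho^\mu_u}(z).
\end{align*}
So $u\rho^\mu_u$ is the measure in the Nevanlinna representation of $1/G_{\mu_u}$. That it arises from a free convolution with a semicircle law is the observation of \cite{BN08}.

This gives another way to read Step~3. Put $\alpha(u) = uL_{\mu_u}(a)$ and $\beta(v) = vL_{\nu_v}(b)$. By \eqref{laplace_mu} we have $\alpha'(u) = \sum_k c_k u^k/k!$ and $\beta'(v) = \sum_l d_l v^l/l!$, and therefore
\begin{align*}
    L_{D_a\mu * D_b\nu}(1) = \int_0^1 \alpha'(u) \dd u \int_0^1 \beta'(v) \dd v, \qquad
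    L_{D_a\mu \boxplus D_b\nu}(1) = \int_0^1 \alpha'(u) \beta'(1-u) \dd u.
\end{align*}
Classical convolution chooses the two compression ratios independently, whereas free convolution makes them add up to $1$. By \eqref{laplace_rho}, $\alpha''(u) = a^2 L_{\rho^\mu_u}(a) \geq 0$, and similarly for $\beta$. For exponential $f$, the comparison is thus Chebyshev's integral inequality for an increasing and a decreasing function. Each of the two factors accounts for two of the four derivatives of $f$.

\subsection{The original formula}

Varying $a$ and $b$ in \eqref{main_identity} determines all moments of $\ccm$, so \eqref{ccm_def} is the measure constructed in \cite{Hei26}. For finitely supported $\mu$ and $\nu$, its density is given there as an integral of $\omega_\mu(x,u)\,\omega_\nu(y,v)$ against the kernel $K(u,v)/(u(1-u)v(1-v))$, where $\omega_\mu$ is defined through the non-real eigenvalues of a product of two Hermitian matrices. The measure $u(1-u)\rho^\mu_u$ takes over the role of $\omega_\mu(x,u) \dd x$, and makes sense for every compactly supported $\mu$.

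\subsection{A bound in the other direction}

Let $f^{(4)} \geq 0$. Insert the upper bound \eqref{domination} into \eqref{main_identity} with $a = b = 1$, and apply \eqref{taylor} in each variable. The classical convolution cancels, and we are left with a companion to \eqref{main_ineq}:
\begin{align*}
    \int f \dd(\mu \boxplus \nu) \geq \int f \dd\mu + \int f \dd\nu - f(0).
\end{align*}

\end{document}
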